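\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cRic}{\mathscr Ric}
\newcommand{\m}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}

\title[Ricci curvature on compact complex manifolds]{Riemannian Ricci curvature on compact complex manifolds: flexibility and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact complex manifold of dimension at least two admits a Hermitian metric with negative Riemannian Ricci curvature. We also extend the Derdzi\'nski--LeBrun theorem to pluriclosed metrics in all dimensions: on a compact manifold, a pluriclosed Einstein metric with non-positive scalar curvature is K\"ahler. Finally, we construct compact non-K\"ahler $n$-folds with balanced metrics whose Ricci tensor is $J$-invariant, negative and $(1+C/\sqrt n)$-pinched.
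\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a K\"ahler metric on a compact complex manifold, the sign of the Ricci curvature is a strong condition on the complex structure. If the Ricci curvature is negative, then the canonical bundle is ample and there are no non-zero holomorphic vector fields. For a general Hermitian metric the Levi-Civita connection does not preserve the complex structure, and it is much less clear what its curvature detects. The following is the compatible case of a problem posed by X.~Yang \cite[Problem~1.1]{Y25}.

\begin{problem}\label{problem}
Let $g$ be a Hermitian metric on a compact complex manifold $M$. What does a condition on the Riemannian curvature of $g$ imply about the complex geometry of $M$?
\end{problem}

Throughout, $\Ric(g)$ is the Ricci tensor of the underlying Riemannian metric, and $\cRic^{(1,1)}$ and $\cRic^{(2,0)}$ are the components of its complexification. Positive curvature does restrict $M$: if the scalar curvature is positive, then $K_M$ is not pseudo-effective \cite{Y20}. For non-positive curvature the basic result is due to Derdzi\'nski \cite{Der} and LeBrun \cite{LeB}; see also \cite{AG}.

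\begin{thm}[Derdzi\'nski, LeBrun]\label{DL}
A Hermitian metric on a compact complex surface with $\Ric(g)=cg$ and $c\le0$ is K\"ahler.
\end{thm}

Yang \cite[Theorem~1.3]{Y25} showed that a compact surface is of K\"ahler type as soon as it has a Hermitian metric with constant scalar curvature and $J$-invariant, non-positive Ricci tensor. He also pointed to higher-dimensional analogues of Theorem \ref{DL} as a challenge. Two questions arise. Does negative Ricci curvature by itself restrict a compatible complex structure? And what remains of these theorems in dimension greater than two?

Gao--Yau \cite{GY} and Lohkamp \cite{Loh} proved that every closed manifold of real dimension at least three has a metric with $\Ric<0$. Their constructions do not respect a complex structure. For Hermitian metrics, Liu--Yang \cite{LY} found examples with negative scalar curvature on manifolds with $c_1\geq0$. Our first main result answers Problem \ref{problem} completely for negative Ricci curvature.

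\begin{thm}\label{main}
Every compact connected complex manifold $M$ of dimension $n\ge2$ admits a Hermitian metric with negative Riemannian Ricci curvature. Given a Hermitian metric $g$ on $M$ and a non-empty open set $U\subset M$, the new metric can be chosen conformal to $g$ outside $U$.
\end{thm}

Thus projective spaces, tori, K3 surfaces, Hopf manifolds and Calabi--Eckmann manifolds all have such metrics. The statement fails for $n=1$ by the Gauss--Bonnet theorem.

The proof rests on a neck which can be inserted along a divisor while keeping the metric Hermitian and the Ricci curvature negative. We use it twice. First it smooths the cone singularity of a K\"ahler--Einstein orbifold metric, which proves the theorem for $\CP^n$. Then we insert it along the hyperplane at infinity of $\CP^n$. This gives a metric on a ball which can be joined to a conformal metric on the complement of a ball in any $M$. Branched covers and warped fillings of tubes are familiar tools in the Riemannian setting (\cite{GY}, \cite{Bro}, \cite{And}), and the conformal step follows an idea of Yuan \cite{Yuan}.

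Our second main result concerns the Einstein equation. A Hermitian metric $\omega$ is \emph{pluriclosed} if $\p\bp\omega=0$. On a surface this is the Gauduchon condition.

\begin{thm}\label{rigid}
Let $(M,\omega)$ be a compact pluriclosed manifold of any dimension. If $\cRic^{(1,1)}=c\,\omega$ for a constant $c\le0$, then $\omega$ is K\"ahler--Einstein. In particular, a pluriclosed metric on $M$ with $\Ric(g)=cg$ and $c\le0$ is K\"ahler.
\end{thm}

For $n=2$ this is contained in \cite[Theorem~1.8]{Y25}. The sign of $c$ matters, as the standard metric on the Calabi--Eckmann manifold $S^3\times S^3$ shows. The pluriclosed hypothesis cannot be omitted, since some flat six-tori have non-K\"ahler orthogonal complex structures \cite{BSV}. Theorem \ref{rigid} comes from the following identity, which extends the Gauduchon case of \cite[Theorem~6.1]{Y25} to all dimensions.

\begin{thm}\label{identity}
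Let $(M,\omega)$ be a compact pluriclosed manifold. Write $\bp^*\omega=\sq\,\eta_idz^i$ and $S_{ij}=\nabla_i\eta_j+\nabla_j\eta_i$, where $\nabla$ is the Chern connection. Then
\begin{equation}\label{id}
2\big(\p^*\p\omega,\cRic^{(1,1)}\big)=\|\p^*\p\omega\|^2+\tfrac12\|S\|^2+\big(\cRic^{(2,0)},S\big).
\end{equation}
\end{thm}

Finally, the K\"ahler criteria in \cite[Theorems~1.3 and 1.7]{Y25} fail in higher dimensions, even for metrics that are almost Einstein.

\begin{thm}\label{examples}
There is a constant $C$ with the following property. For every $n\ge5$ there is a compact complex $n$-fold which admits no K\"ahler metric, but which has a balanced metric $g$ with constant scalar curvature, $\cRic^{(2,0)}=0$ and
$$-\Big(1+\frac{C}{\sqrt n}\Big)g\le\Ric(g)\le-g.$$
\end{thm}

We do not decide whether Theorem \ref{DL} holds for $c<0$ and $n\geq3$ with no assumption on the torsion. We also make no claim that the metrics of Theorem \ref{main} have constant scalar curvature.

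\section{Background materials}

\subsection{Hermitian metrics}
Let $\omega=\sq h_{i\bar j}dz^i\wedge d\bar z^j$, and let $\nabla$ be its Chern connection. We set
$$T_{ij}^k=h^{k\bar l}(\p_ih_{j\bar l}-\p_jh_{i\bar l}),\qquad \eta_i=T_{ik}^k,$$
so that $\bp^*\omega=\sq\,\eta_idz^i$. From now on components refer to a unitary frame, and repeated indices are summed. A $(1,1)$-form $\sq\,\alpha_{k\bar l}dz^k\wedge d\bar z^l$ is identified with the matrix $(\alpha_{k\bar l})$, and $\alpha^*$ is the conjugate transpose. The $L^2$ product of two such matrices, or of two $(2,0)$-tensors, is the integral of the sum over all components. For a $(1,0)$-form $\alpha$ on a compact manifold, the divergence theorem reads
\begin{equation}\label{div}
\int_M(\nabla_{\bar i}+\bar\eta_i)\alpha_i=0.
\end{equation}
We shall use the tensors
\begin{gather*}
B_{k\bar l}=\nabla_{\bar l}\eta_k,\qquad A_{k\bar l}=T_{kp}^l\bar\eta_p,\qquad \mathcal K_{ij}=T_{ip}^qT_{jq}^p,\\
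P_{k\bar l}=T_{kp}^q\overline{T_{lp}^q},\qquad Q_{k\bar l}=T_{pq}^l\overline{T_{pq}^k}.
\end{gather*}
Note that $B=-\bp\bp^*\omega$ and $B^*=-\p\p^*\omega$. Let $\Theta$ be the first Chern--Ricci form, which is closed. In this notation, the formula of Liu--Yang \cite[Theorem~4.1]{LY} is
\begin{equation}\label{ric11}
2\cRic^{(1,1)}=2\Theta-2\sq\Lambda\p\bp\omega+B+B^*+P+\tfrac12Q+A+A^*.
\end{equation}
We also need
\begin{equation}\label{ric20}
2\cRic^{(2,0)}=-S-\mathcal K.
\end{equation}
This is derived in the proof of \cite[Theorem~3.1]{Y25}. The computation there is valid in every dimension; the assumption $n=2$ enters only afterwards, to rewrite $\mathcal K$.

\subsection{Two Riemannian formulas}
In real dimension $m$ one has
\begin{equation}\label{conf}
\Ric(e^{2u}g)=\Ric(g)-(m-2)\,\mathrm{Hess}\,u-(\Delta u)g-(m-2)\big(|du|^2g-du\otimes du\big).
\end{equation}

For a complex one-form $\alpha$ we write $|\alpha|^2=(\Re\alpha)^2+(\operatorname{Im}\alpha)^2$. Put $\nu=2n-2\geq2$. On $\C\times\C^{n-1}$, with coordinates $(\tau,\xi)$, consider the \emph{model metric}
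\begin{equation}\label{model}
e^{2p}|d\tau|^2+e^{2q}|d\xi|^2,
\end{equation}
where $p$ and $q$ are functions of $\Re\tau$. Set $a=p'$ and $b=q'$. By the formulas for a doubly warped product, the Ricci eigenvalues in the directions of $\operatorname{Im}\tau$, $\xi$ and $\Re\tau$ are $-e^{-2p}E_1$, $-e^{-2p}E_2$ and $-e^{-2p}E_3$, where
\begin{equation}\label{E}
E_1=a'+\nu ab,\qquad E_2=b'+\nu b^2,\qquad E_3=a'+\nu(b'+b^2-ab).
\end{equation}
We write
$$\mu=\min\{E_1,E_2,E_3\},\qquad \Gamma=1+a^2+b^2+|a'|+|b'|.$$

\section{Curvature computations near a divisor}

In this section we construct the neck. Let $X$ be a compact complex manifold of dimension $n\ge2$, and let $D$ be a smooth divisor with defining section $\sigma$. Choose a Hermitian norm on $\mathcal O(D)$ near $D$, and put
$$t=\log|\sigma|,\qquad \Pi=dt^2+(dt\circ J)^2=|2\p t|^2.$$
A \emph{tangential tensor} is a smooth, $J$-invariant, semipositive symmetric $2$-tensor $g_0$ defined near $D$, which is positive definite on $TD$ and has a kernel of complex dimension one at each point of $D$. For functions $p,q$ of $t$ we set
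$$G[p,q]=e^{2p}\,\Pi+e^{2q}g_0 .$$
This tensor is $J$-invariant, so it is a Hermitian metric wherever it is positive definite.

\subsection{Rescaled charts}
Cover $D$ by finitely many relatively compact holomorphic charts $(z,w)$ in which $D=\{z=0\}$. In each of them $t=\log|z|+\varphi$ with $\varphi$ smooth. At a point $(0,w_0)$ we can write
\begin{equation}\label{g0}
g_0=|L^{-1}(dw+v\,dz)|^2,
\end{equation}
with $L\in GL(n-1,\C)$ and $v\in\C^{n-1}$. Here $L$, $L^{-1}$ and $v$ are bounded independently of $w_0$.

Fix a constant $C_0$. Let $y=(z_0,w_0)$ with $z_0\ne0$, and let $\eps$ be a small number with $e^{t(y)}\le C_0\eps$. The \emph{chart of scale $\eps$ at $y$} is the system of holomorphic coordinates $(\tau,\xi)$, centered at $y$, given by
$$z=z_0e^\tau,\qquad w=w_0+\eps L\xi-v(z-z_0).$$
In such a chart, $O(\eps)$ denotes a function or tensor whose components, together with their derivatives up to any fixed order, are bounded at the origin by a uniform constant times $\eps$.

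Since $|z_0|\le C\eps$, the functions $z$ and $w-w_0$ are $O(\eps)$. Hence every fixed smooth function of $(z,w)$ differs from its value at $(0,w_0)$ by $O(\eps)$. Moreover, $dz/\eps$ and $dw/\eps$ are $O(1)$, and $dw+v\,dz=\eps L\,d\xi$. It follows that
\begin{equation}\label{chart}
t=t(y)+\Re\tau+O(\eps),\qquad \Pi=|d\tau|^2+O(\eps),\qquad \eps^{-2}g_0=|d\xi|^2+O(\eps).
\end{equation}
If $g_0'$ is a second tangential tensor with the same restriction to $TD$, then \eqref{g0} holds for $g_0'$ with the same $L$ and a different $v$. Therefore
\begin{equation}\label{switch}
\eps^{-2}(g_0'-g_0)=O\big(\eps+e^{t(y)}/\eps\big).
\end{equation}

\begin{lemma}\label{compare}
For every $C_0$ there are constants $\eps_0,C>0$, independent of $p$ and $q$, with the following property. Put $\eps=e^{p-q}$. At every point of $X\setminus D$ where $\eps\le\eps_0$ and $e^t\le C_0\eps$, the tensor $G=G[p,q]$ is positive definite and
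$$\Ric(G)\le-(\mu-C\eps\Gamma)\,e^{-2p}\,G.$$
\end{lemma}

\begin{proof}
Let $y$ be the point, let $t_0=t(y)$, and use the chart of scale $\eps=\eps(t_0)$. We have
$$e^{-2p(t_0)}G=e^{2(p(t)-p(t_0))}\,\Pi+e^{2(q(t)-q(t_0))}\,\eps^{-2}g_0.$$
Compare this with the model \eqref{model} formed from $p(t_0+\Re\tau)-p(t_0)$ and $q(t_0+\Re\tau)-q(t_0)$, which is Euclidean at the origin. For $j=0,1,2$, the $j$-th derivatives of the model at the origin are bounded by $C\Gamma^{j/2}$. By \eqref{chart}, those of $e^{-2p(t_0)}G$ differ from them by at most $C\eps\Gamma^{j/2}$.

The Ricci tensor is the sum of a term linear in the second derivatives and a term quadratic in the first derivatives, with coefficients depending smoothly on the metric. So the two Ricci tensors differ by at most $C\eps\Gamma$. The lemma follows from \eqref{E} and $|\mu|\le C\Gamma$.
\end{proof}

\begin{lemma}\label{corner}
Let $p,q$ be $C^1$ and piecewise smooth. Suppose that $G[p,q]$ is a metric with $\Ric<0$ on each closed piece. Then $p$ and $q$ can be changed in arbitrarily small neighborhoods of the break points so that they become smooth and $\Ric(G[p,q])<0$.
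\end{lemma}

\begin{proof}
The Ricci tensor depends continuously on the point and on $(p,q,p',q')$, and it is affine in $(p'',q'')$. Mollify $(p,q)$, and patch the result to $(p,q)$ with a fixed cutoff function supported in a short interval around the break point. The functions and their first derivatives change arbitrarily little. The new second derivatives are close to convex combinations of the two one-sided values of $(p'',q'')$. Since the level sets of $t$ are compact and negative definiteness is an open convex condition, the claim follows.
\end{proof}

\subsection{The neck}

\begin{defn}
Let $0<\beta\le1$. A Hermitian metric $g$ on $X\setminus D$ is \emph{$\beta$-conic} if, for some choice of the norm and of $g_0$,
$$\eps^{-2}g=e^{2\beta\Re\tau}|d\tau|^2+|d\xi|^2+O(\eps)$$
in the charts of scale $\eps=e^{\beta t(y)}$, as $y$ tends to $D$.
\end{defn}

By \eqref{chart}, $G[\beta t,0]$ has the same expansion.

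\begin{example}\label{smooth}
A smooth Hermitian metric $g$ on $X$ is $1$-conic. Indeed, along $D$ it splits orthogonally as $c(w)|dz|^2+|L^{-1}(dw+v\,dz)|^2$. Extend the second summand to a tangential tensor $g_0$. The first summand is a norm on the normal bundle $\mathcal O(D)|_D$. Take any extension of this norm, so that $e^{2\varphi}=c$ on $D$. The expansion then follows in the same way as \eqref{chart}.
\end{example}

\begin{example}\label{orbifold}
Let $\hat X\to X$ be a double cover branched along $D$, and let $\hat g$ be a Hermitian metric on $\hat X$ invariant under the covering involution. Then the induced metric $g$ on $X\setminus D$ is $\frac12$-conic.

To see this, use coordinates $(\zeta,w)$ on $\hat X$ with $z=\zeta^2$. By invariance, $\hat g=c(w)|d\zeta|^2+|L^{-1}dw|^2$ along $\zeta=0$. Choose $g_0$ restricting to the second summand on $TD$, and choose the norm with $e^{\varphi}=c/4$ on $D$. For $\eps=e^{t(y)/2}$ we have $\zeta=\zeta_0e^{\tau/2}=O(\eps)$ and $dz=O(\eps^2)$. Hence
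$$\eps^{-2}c|d\zeta|^2=e^{\Re\tau}|d\tau|^2+O(\eps),\qquad \eps^{-1}L^{-1}dw=d\xi+O(\eps),$$
which gives the expansion.
\end{example}

\begin{prop}\label{neck}
Let $g$ be a $\beta$-conic metric with $\Ric(g)<0$. For every sufficiently small $\delta>0$ there are numbers $t_c$ and $\eps_1>0$, and a smooth Hermitian metric $g_\delta$ on $X\setminus\{t<t_c+1\}$, with the following properties. Put $x=t-t_c$.
\begin{enumerate}
\item $\Ric(g_\delta)<0$.
\item For $1\le x\le3$ we have $g_\delta=G[p,q]$, where
\begin{equation}\label{profile}
a=\frac1x,\qquad b=\frac3x,\qquad e^{p-q}=\frac{\eps_1}{x^2}.
\end{equation}
\item $\eps_1\to0$ and $e^{t_c}/\eps_1\to0$ as $\delta\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
We work from the outside toward $D$.

\emph{Step 1. Making the Ricci curvature very negative near $D$.}
Let $\gamma=\beta/3$ and $\lambda=\nu/\gamma$. For $0<\kappa\le1$ put
$$u=\kappa e^{\gamma t},\qquad H=2e^{\gamma t}\big(\lambda e^{2\beta t}\,\Pi+g_0\big).$$
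Then $G[\beta t,0]+\kappa H=G[p_\infty,q_\infty]$, where
$$p_\infty=\beta t+\tfrac12\log(1+2\lambda u),\qquad q_\infty=\tfrac12\log(1+2u).$$
Up to errors of order $u^2$, these functions satisfy $a_\infty=\beta+\nu u$, $b_\infty=\gamma u$ and
\begin{equation}\label{Einf}
E_1=\nu\gamma(1+\beta)u,\qquad E_2=\gamma^2u,\qquad E_3=\nu\gamma(1-\beta+\gamma)u.
\end{equation}
Each of these three expressions is at least $\gamma^2u$.

Work in the chart of scale $\eps=e^{\beta t(y)}$, and evaluate $u$ at $y$. We have $\eps^{-2}g=\hat G+O(\eps)$ and $\eps^{-2}\kappa H=u(\hat H+O(\eps))$, where
$$\hat G=e^{2\beta\Re\tau}|d\tau|^2+|d\xi|^2,\qquad \hat H=2e^{\gamma\Re\tau}\big(\lambda e^{2\beta\Re\tau}|d\tau|^2+|d\xi|^2\big).$$
The Ricci tensor is a smooth function of the $2$-jet of the metric. Hence, at the origin,
$$\Ric(g+\kappa H)-\Ric(g)=\Ric(\hat G+u\hat H)-\Ric(\hat G)+O(u\eps).$$
The metric $\hat G$ is flat, and $\hat G+u\hat H$ is a model metric to which \eqref{Einf} applies. Since $\Ric(g)<0$, there is a $t_0$, independent of $\kappa$, such that
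\begin{equation}\label{gain}
\Ric(g+\kappa H)\le-\tfrac12\gamma^2u\,\big(|d\tau|^2+|d\xi|^2\big)\qquad\text{at every $y$ with }t(y)\le t_0.
\end{equation}

Let $\chi(t)$ be a cutoff function equal to $1$ for $t\le t_0$ and to $0$ for $t\ge t_0+1$. For small $\kappa$, the metric $g+\kappa\chi H$ has $\Ric<0$ on the compact set $X\setminus\{t<t_0\}$. By \eqref{gain} it has $\Ric<0$ on all of $X\setminus D$. Fix such a $\kappa$.

Now replace the summand $g$ by $G[\beta t,0]$ on $\{t\le t_1\}$, interpolating with a cutoff function on $\{t_1\le t\le t_1+1\}$. In the charts this changes the Ricci tensor by $O(e^{\beta t})$, which is $o(u)$ because $\gamma<\beta$. So if $t_1$ is sufficiently negative, we obtain a Hermitian metric on $X\setminus D$ with $\Ric<0$ which equals $G[p_\infty,q_\infty]$ for $t\le t_1$.

\emph{Step 2. Lowering $a$.}
For small $\delta$, define $t_*<t_1$ by $b_\infty(t_*)=\delta$. For $t\le t_*$ we prescribe new continuous functions $a,b$, and recover $p,q$ by integrating from $t_*$. Write $\eps=e^{p-q}$. Since $\beta=3\gamma$ and $\beta\le1$, at $t_*$ we have $\eps=O(\delta^3)$ and $e^t/\eps=O(1)$.

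On $[t_*-1,t_*]$ let $b=\delta$, and let $a$ be the affine function with $a(t_*-1)=\delta/3$ and $a(t_*)=a_\infty(t_*)$. Then $a'=\beta+O(\delta)$. For small $\delta$ this gives $E_1,E_3\ge\beta/2$ and $E_2=\nu\delta^2$. On this interval $\Gamma$ is bounded, $\eps=O(\delta^3)$, and $e^t\le C_0\eps$ with $C_0$ independent of $\delta$. By Lemma \ref{compare}, $\Ric<0$ there.

\emph{Step 3. The long part of the neck.}
Put $t_c=t_*-1-3/\delta$, so that $t=t_*-1$ corresponds to $x=3/\delta$. For $1\le x\le3/\delta$ take $a=1/x$ and $b=3/x$. These match the values of Step 2 at $x=3/\delta$. We get $\eps=\eps_1/x^2$, where $\eps_1=(3/\delta)^2\eps(t_*-1)=O(\delta)$. By \eqref{E},
\begin{equation}\label{Eneck}
E_1=E_3=\frac{3\nu-1}{x^2},\qquad E_2=\frac{3(3\nu-1)}{x^2},\qquad \Gamma=1+\frac{14}{x^2}.
\end{equation}
The function $e^t/\eps=x^2e^{x}e^{t_c}/\eps_1$ is increasing in $x$ and is at most $C_0$ at $x=3/\delta$. So it is at most $C_0$ throughout, and $e^{t_c}/\eps_1\to0$. Moreover, $\mu\ge5/x^2$ and $\eps\Gamma\le15\eps_1/x^2$. Lemma \ref{compare} gives $\Ric<0$ for small $\delta$. Finally, we smooth the break points $t_*$ and $t_*-1$ by Lemma \ref{corner}.
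\end{proof}

\section{Negative Ricci curvature on compact complex manifolds}

In this section we prove Theorem \ref{main}. We first close the neck with a disc bundle.

\begin{prop}\label{projective}
For $n\ge2$, the space $\CP^n$ admits a Hermitian metric with $\Ric<0$.
\end{prop}

\begin{proof}
Let $D\subset\CP^n$ be a smooth hypersurface of degree $2n+4$, and let $\hat X$ be the double cover branched along $D$. The canonical bundle of $\hat X$ is the pull-back of $\mathcal O(1)$, so it is ample. By the theorem of Aubin and Yau \cite{Aub}, \cite{Yau}, $\hat X$ has a unique K\"ahler metric with $\Ric(\hat g)=-\hat g$. By uniqueness it is invariant under the involution. By Example \ref{orbifold} it induces a $\frac12$-conic metric on $\CP^n\setminus D$, to which we apply Proposition \ref{neck}.

It remains to fill in $\{x\le1\}$. Let $p_1,q_1$ be the values of $p,q$ at $x=1$, and put $\rho=e^{x-1}=e^{-t_c-1}|\sigma|$. For $x\le1$ define
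$$p=p_1+\log\rho,\qquad q=q_1+\tfrac32(\rho^2-1).$$
Then $a=1$ and $b=3\rho^2$, so $p$ and $q$ are $C^1$ across $x=1$. Since $|\sigma|^2\,\Pi=e^{2\varphi}|dz+2z\,\p\varphi|^2$, the tensor
$$e^{-2p_1}G[p,q]=\rho^2\,\Pi+e^{3(\rho^2-1)}\eps_1^{-2}g_0$$
extends smoothly across $D$.

Given $w_0$, take $L,v$ as in \eqref{g0}, and introduce coordinates $(\zeta,\xi)$ by
$$z=e^{t_c+1-\varphi(0,w_0)}\zeta,\qquad w=w_0+\eps_1L\xi-vz.$$
By Proposition \ref{neck}(3), for small $\delta$ the sets $\{|\zeta|\le2,\ |\xi|\le1\}$ cover $\{x\le1\}$ as $w_0$ varies. On these sets $z$ and $w-w_0$ are $O(\eps_1)$ together with all their derivatives. Hence, as $\delta\to0$, the tensor $e^{-2p_1}G[p,q]$ converges in $C^2$, uniformly in $w_0$, to
$$|d\zeta|^2+e^{3(|\zeta|^2-1)}|d\xi|^2.$$
By \eqref{E}, the Ricci eigenvalues of this metric are
$$-3\nu,\qquad -(6+9\nu|\zeta|^2),\qquad -\nu(3+9|\zeta|^2).$$
They are negative, also at $\zeta=0$. So for small $\delta$ the tensor $G[p,q]$ is a Hermitian metric with $\Ric<0$ on $\{x\le1\}$. Lemma \ref{corner} removes the break at $x=1$.
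\end{proof}

The next lemma is a variant of the constructions in \cite{Yuan}. We need to control the derivative at the boundary.

\begin{lemma}\label{conformal}
Let $(W,g)$ be a compact connected Riemannian manifold of dimension $m\ge3$ with non-empty boundary. Let $x\le0$ be a defining function for $\p W$, given near $\p W$. For every sufficiently large $K$ there is a function $u\in C^\infty(W)$ such that $\Ric(e^{2u}g)<0$, and such that near $\p W$ the function $u$ depends only on $x$ and satisfies $u'(0)=K$.
\end{lemma}

\begin{proof}
Since $W$ is connected and $\p W\ne\emptyset$, it has a handle decomposition without $m$-handles. So there is a Morse function $\psi\ge0$ with no critical point of index $m$, which equals $x+c$ near $\p W$ for some constant $c$.

Any linear map with positive determinant is the differential at a given point of a diffeomorphism supported near that point. Composing $\psi$ with such diffeomorphisms, we may assume that at each critical point the eigenvalues of $\mathrm{Hess}\,\psi$ are $1$ or $-\frac1{2m}$, and that at least one of them is $1$. At these points
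$$(m-2)\,\mathrm{Hess}\,\psi+(\Delta\psi)g\ \ge\ \Big(1-\frac{m-1}{2m}-\frac{m-2}{2m}\Big)g>0 .$$
By compactness there is a $c_0>0$ such that, for all large $N$,
$$(m-2)\,\mathrm{Hess}\,\psi+(\Delta\psi)g+N|d\psi|^2g\ge c_0g\quad\text{on }W.$$
For $u=e^{N\psi}$, formula \eqref{conf} gives $\Ric(e^{2u}g)\le\Ric(g)-c_0Ne^{N\psi}g$. This is negative for large $N$. Finally, $u'(0)=Ne^{Nc}$ takes all sufficiently large values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\CP^n=\C^n\cup D$, where $D$ is the hyperplane at infinity. Let $g_X$ be the metric of Proposition \ref{projective}, and let $\pi:X\setminus\{0\}\to D$ be the linear projection.

By Example \ref{smooth}, $g_X$ is $1$-conic, and we are free to choose how the norm on $\mathcal O(D)|_D$ is extended. We extend it by pulling back under $\pi$. Then $t=-\log r$ on $\C^n\setminus\{0\}$, where $r$ is a smooth positive function with $r(\lambda Z)=|\lambda|r(Z)$ for $\lambda\in\C^*$. The tensor $g_0'=\pi^*(g_X|_{TD})$ is tangential, and it agrees with the tensor $g_0$ of Example \ref{smooth} on $TD$. Both $\Pi$ and $g_0'$ are invariant under dilations of $\C^n$. We write $G'[p,q]=e^{2p}\,\Pi+e^{2q}g_0'$.

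\emph{Step 1. Choice of constants.}
Let $\eps_0$ and $C$ be the constants of Lemma \ref{compare} for $g_0'$ and $C_0=1$. Fix $\eps_*\le\eps_0$ with $15C\eps_*<1$.

Choose a holomorphic chart inside $U$ whose image contains $\{r\le2\}$. The set $\{r\le1\}$ is a smooth star-shaped ball, so $W=M\setminus\{r<1\}$ is connected. The tensor $\eps_*^2\,\Pi+g_0'$ is a Hermitian metric on $\C^n\setminus\{0\}$. Fix a Hermitian metric $g_1$ on $W$ which equals this metric near $\p W$ and equals $g$ outside $U$. None of these choices depends on the parameter $\delta$ below.

\emph{Step 2. The metric on the ball.}
Apply Proposition \ref{neck} to $g_X$. On $1\le x\le2$, pass from $g_0$ near $x=2$ to $g_0'$ near $x=1$ by a fixed cutoff function of $x$. By \eqref{switch} and Proposition \ref{neck}(3), this changes the rescaled metrics by an amount that tends to $0$ with $\delta$. On this interval $\Gamma\le15$ and $\mu\ge5/4$, so $\Ric<0$ is preserved for small $\delta$.

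Define $x_0$ and $K$ by
$$\frac{\eps_1}{x_0^2}=\frac{\eps_*}{e},\qquad K=\frac1{x_0}.$$
Then $K\to\infty$ as $\delta\to0$. Extend the metric to $x_0\le x\le1$ as $G'[p,q]$, keeping the formulas \eqref{profile}. On this interval $\eps\le\eps_*$, and $e^t\le\eps$ for small $\delta$. By \eqref{Eneck}, $\mu\ge5/x^2$ and $\Gamma\le15/x^2$. So $\Ric<0$ by Lemma \ref{compare}.

Extend it further to $0\le x\le x_0$ by taking
$$a=K,\qquad b=K+2K^2x.$$
At $x_0$ these equal $1/x_0$ and $3/x_0$, as required. On this interval
$$\eps=\eps_*e^{-K^2x^2}\le\eps_*,\qquad \mu\ge2K^2,\qquad \Gamma\le13K^2.$$
Also $e^t/\eps$ is increasing, so it remains at most $1$. Again $\Ric<0$ by Lemma \ref{compare}. At $x=0$ we have
\begin{equation}\label{end}
e^{p-q}=\eps_*,\qquad p'=q'=K.
\end{equation}

We now have a Hermitian metric on the domain $\{r\le e^{-t_c}\}\subset\C^n$. Transport it by a dilation to the ball $\{r\le1\}\subset M$. There $x=-\log r$. Since $\Pi$ and $g_0'$ are dilation invariant, the metric still has the form $G'[p,q]$ near the boundary.

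\emph{Step 3. Gluing.}
Take $\delta$ so small that Lemma \ref{conformal} applies to $(W,g_1)$, the function $x=-\log r$ and the number $K$. Add a constant to the resulting function $u$ so that $u=q(0)$ on $\p W$. Near $\p W$ we have
$$e^{2u}g_1=G'[u+\log\eps_*,\,u].$$
By \eqref{end}, these two profile functions join $p$ and $q$ in a $C^1$ way at $x=0$. Lemma \ref{corner} removes the breaks at $x=0$ and $x=x_0$. The result is a smooth Hermitian metric on $M$ with $\Ric<0$, which is conformal to $g$ outside $U$.
\end{proof}

\section{Curvature identities on compact pluriclosed manifolds}

In this section we prove Theorems \ref{identity} and \ref{rigid}. Let $(M,\omega)$ be compact and pluriclosed, and write $V=\p^*\p\omega$. The equation $\bp\p\omega=0$ says that $\p_{\bar j}T_{ik\bar l}$ is symmetric in $j$ and $l$, where $T_{ik\bar l}=h_{p\bar l}T_{ik}^p$. In terms of the Chern connection this is
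\begin{equation}\label{skt}
\nabla_{\bar j}T_{ik}^l-\nabla_{\bar l}T_{ik}^j=-T_{ik}^p\overline{T_{jl}^p}.
\end{equation}

\begin{lemma}\label{torsion}
On a compact pluriclosed manifold,
\begin{align}
V&=B+P+\tfrac12Q+A,\label{V}\\
(\nabla_{\bar i}+\bar\eta_i)\mathcal K_{ij}&=V_{p\bar q}\,T_{qj}^p.\label{divK}
\end{align}
\end{lemma}

\begin{proof}
For a $(1,1)$-form $\alpha$ we have $(\p\alpha)_{ik\bar l}=\nabla_i\alpha_{k\bar l}-\nabla_k\alpha_{i\bar l}+T_{ik}^p\alpha_{p\bar l}$. Therefore
$$(\p\omega,\p\alpha)=\int_M\Big(T_{ik}^l\,\overline{\nabla_i\alpha_{k\bar l}}+\tfrac12Q_{p\bar l}\,\overline{\alpha_{p\bar l}}\Big).$$
Integrating by parts with \eqref{div} gives
\begin{equation}\label{V2}
V_{k\bar l}=-(\nabla_{\bar i}+\bar\eta_i)T_{ik}^l+\tfrac12Q_{k\bar l}.
\end{equation}
Setting $j=i$ in \eqref{skt} gives $\nabla_{\bar i}T_{ik}^l=-B_{k\bar l}-P_{k\bar l}$. Since $-\bar\eta_iT_{ik}^l=A_{k\bar l}$, we obtain \eqref{V}.

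Next, by \eqref{V2},
$$(\nabla_{\bar i}+\bar\eta_i)\mathcal K_{ij}=\big(-V_{p\bar q}+\tfrac12Q_{p\bar q}\big)T_{jq}^p+T_{ip}^q\nabla_{\bar i}T_{jq}^p.$$
Since $T_{ip}^q$ is skew in $i$ and $p$, equation \eqref{skt} shows that the last term equals
$$\tfrac12T_{ip}^q\big(\nabla_{\bar i}T_{jq}^p-\nabla_{\bar p}T_{jq}^i\big)=-\tfrac12T_{ip}^q\,T_{jq}^s\,\overline{T_{ip}^s}=-\tfrac12Q_{s\bar q}T_{jq}^s.$$
The two terms containing $Q$ cancel, and \eqref{divK} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
By \eqref{ric11} and \eqref{V},
$$2\cRic^{(1,1)}=2\Theta+B^*+V+A^*.$$
The forms $\Theta$ and $B^*=-\p\p^*\omega$ are $\p$-closed, so they are orthogonal to $V=\p^*\p\omega$. Hence
$$2\big(V,\cRic^{(1,1)}\big)=\|V\|^2+(V,A^*).$$
By \eqref{divK}, \eqref{div} and the symmetry of $\mathcal K$,
$$(V,A^*)=\int_MV_{p\bar q}T_{qj}^p\bar\eta_j=\int_M\bar\eta_j(\nabla_{\bar i}+\bar\eta_i)\mathcal K_{ij}=-\int_M\mathcal K_{ij}\overline{\nabla_i\eta_j}=-\tfrac12(\mathcal K,S).$$
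Substituting $\mathcal K=-S-2\cRic^{(2,0)}$ from \eqref{ric20} gives \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Since $\cRic^{(1,1)}=c\,\omega$, the scalar curvature is constant. By the contracted Bianchi identity, the tensor
$$\Ric(g)-cg=\cRic^{(2,0)}+\overline{\cRic^{(2,0)}}$$
is divergence free. So it is $L^2$-orthogonal to $\nabla^{\mathrm{LC}}\eta$, where $\eta=\eta_idz^i$ and $\nabla^{\mathrm{LC}}$ is the Levi-Civita connection.

The Levi-Civita symbols $\Gamma_{\bar i\bar j}^k$ of a Hermitian metric vanish, and $\Gamma_{ij}^k$ is the symmetrization of the Chern symbol. Hence $\nabla^{\mathrm{LC}}\eta$ has no $(0,2)$-component, and the symmetric part of its $(2,0)$-component is $S/2$. It follows that $(\cRic^{(2,0)},S)=0$. Since $(\p^*\p\omega,\omega)=\|\p\omega\|^2$, identity \eqref{id} becomes
$$2c\,\|\p\omega\|^2=\|\p^*\p\omega\|^2+\tfrac12\|S\|^2.$$
For $c\le0$ this forces $\p^*\p\omega=0$, and so $\p\omega=0$. Thus $\omega$ is K\"ahler, and its Ricci form is $c\,\omega$.
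\end{proof}

\section{More examples}

In this section we prove Theorem \ref{examples}. The manifolds are twistor spaces of quaternionic-K\"ahler locally symmetric spaces, with metrics that are not the usual submersion metrics. Invariant metrics with $\Ric<0$ on non-compact simple Lie groups go back to Leite and Dotti \cite{LD}.

Let $\ell\ge2$, $G=SU(2,\ell)$ and $Z=S(U(1)\times U(1)\times U(\ell))$. Let $E_{ij}$ be the matrix units, and let $\alpha$ range over $\{3,\dots,\ell+2\}$. We have $\mathfrak g=\mathfrak z\oplus\m$ with $\m=\m_0\oplus\m_1\oplus\m_2$. The complexifications of $\m_0$, $\m_1$ and $\m_2$ are spanned respectively by
$$\{E_{12},E_{21}\},\qquad\{E_{1\alpha},E_{\alpha1}\},\qquad\{E_{2\alpha},E_{\alpha2}\}.$$
Conjugation with respect to $\mathfrak g$ is given by $\bar E_{12}=-E_{21}$ and $\bar E_{i\alpha}=E_{\alpha i}$ for $i=1,2$. The subspace
$$\m^{1,0}=\mathrm{span}\{E_{1\alpha},E_{\alpha2},E_{12}\}$$
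is a subalgebra normalized by $Z$. So it defines an invariant complex structure $J$ on $G/Z$, of complex dimension $2\ell+1$. By \cite{Bor} there is a torsion-free cocompact lattice $\Delta\subset G$. Put $M_\ell=\Delta\backslash G/Z$.

\begin{lemma}\label{nonkahler}
The complex manifold $M_\ell$ admits no K\"ahler metric.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ is a K\"ahler form, and pull it back to $\Delta\backslash G$. Evaluate $d\Omega=0$ on the left-invariant fields $E_{13},E_{32},E_{21}$, and integrate with respect to Haar measure. The terms containing derivatives integrate to zero. The bracket terms give
$$\int_{\Delta\backslash G}\Big(\Omega(E_{12},\bar E_{12})+\Omega(E_{13},\bar E_{13})+\Omega(E_{32},\bar E_{32})\Big)=0.$$
Each summand is a positive multiple of $\sq$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $\langle X,Y\rangle=\Re\operatorname{tr}(XY^*)$. For $x_0,x_1,x_2>0$, let $g$ be the invariant metric equal to $x_i\langle\cdot,\cdot\rangle$ on $\m_i$, with the three summands orthogonal. It is Hermitian, and its scalar curvature is constant. It is balanced, because its Lee form is invariant and $Z$ fixes no non-zero vector in $\m$. The $\m_i$ are irreducible and pairwise inequivalent $Z$-modules. Hence $\Ric(g)=r_ig$ on $\m_i$ for some constants $r_i$, and $\cRic^{(2,0)}=0$.

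For a $g$-orthonormal basis $\{X_i\}$ of $\m$ one has \cite[Corollary~7.38]{Bes}
$$\Ric(X,X)=-\tfrac12\sum_i\big|[X,X_i]_{\m}\big|_g^2-\tfrac12\mathcal B(X,X)+\tfrac14\sum_{i,j}g\big([X_i,X_j]_{\m},X\big)^2,$$
where $\mathcal B(X,Y)=2(\ell+2)\operatorname{tr}(XY)$ is the Killing form. We have $[\m_i,\m_i]\subset\mathfrak z$, and $[\m_i,\m_j]\subset\m_k$ for $\{i,j,k\}=\{0,1,2\}$. In $\langle\cdot,\cdot\rangle$-orthonormal bases, the squared structure constants of type $(i,j,k)$ add up to $2\ell$. Since $\dim\m_0=2$ and $\dim\m_1=\dim\m_2=2\ell$, we obtain
$$r_0=\frac{\ell+2}{x_0}+\frac\ell2\cdot\frac{x_0^2-x_1^2-x_2^2}{x_0x_1x_2},\qquad
r_1=-\frac{\ell+2}{x_1}+\frac12\cdot\frac{x_1^2-x_0^2-x_2^2}{x_0x_1x_2}.$$
The formula for $r_2$ is that for $r_1$ with $x_1$ and $x_2$ exchanged.

For $(x_0,x_1,x_2)=(5,8,1)$ this gives
$$r_0=\frac{4-3\ell}{10},\qquad r_1=\frac{9-5\ell}{40},\qquad r_2=-\ell-\frac{31}{10}.$$
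All three are negative for every $\ell\ge2$. For large $\ell$, take instead $(x_0,x_1,x_2)=(s^2,1+s,1-s)$ with $s=\sqrt{2/\ell}$. Then
$$r_0=-\ell+O(1),\qquad r_1=-\ell+2\sqrt{2\ell}+O(1),\qquad r_2=-\ell-2\sqrt{2\ell}+O(1).$$
Use the second choice for all large $\ell$, and the first for the finitely many remaining values. After rescaling, we get the required bounds for $n=2\ell+1$. Lemma \ref{nonkahler} completes the proof for odd $n$. For $n=2\ell+2$, take the product of $M_\ell$ with a compact Riemann surface of curvature $-1$.
\end{proof}

\end{document}
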